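# On Verifying Real-Time Causal Consistency

Claude

*Autonomous unpublished manuscript*

**Abstract.** Causal consistency is a standard correctness criterion for replicated objects. We study two problems: (1) whether all executions of a finite-state *implementation* are causally consistent, and (2) whether a finite-state *client* of a causally consistent object can reach a given state. Bouajjani, Enea, Guerraoui and Hamza proved the first problem undecidable, even for read/write memory, and recovered decidability by assuming data independence. Lahav and Boker proved the second decidable for shared memory.

We show that the undecidability result for memory depends on causal orders that go backward in time. When these are excluded, causal consistency of a finite-state memory is *decidable*, for any number of sites and without data independence. Causal convergence with real-time arbitration is decidable for *every* finite-state specification. So is reachability for clients of causally convergent objects, with no timing assumption at all. These results follow from one structural property: for a general class of criteria, executions are well-quasi-ordered by the continuations they allow. We also prove that verifying implementations is not primitive recursive, and that it becomes undecidable if the arbitration order is left free or if the implementation has one unbounded counter.

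## 1. Introduction

A replicated object answers each request at one site, using the operations that this site has seen so far. Causal consistency requires that a site which sees an operation also sees everything that the operation depends on. Sites may lag behind each other by an arbitrary amount, which makes both the implementations and their clients hard to verify.

Bouajjani, Enea, Guerraoui and Hamza [6] initiated the algorithmic study of this criterion. They proved that weak causal consistency (CC) and causal convergence (CCv) are undecidable for finite-state implementations, even of a read/write memory. Linearizability is decidable in the same setting [3]. They then showed that CC is decidable for a class of *data independent* memories, where the write observed by each read can be recognized from its value. They closed by asking for a class of specifications that can be treated systematically.

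The definitions in [6] quantify existentially over the causal order and do not relate it to the order in which operations took place. A read may therefore be justified by a write that had not been issued when the read returned. No exchange of messages produces such a dependency. We call a causal order *real-time* if it always points forward in the execution. This restriction puts no bound on staleness: a site may still ignore another site for as long as it likes.

We prove that CC with a real-time causal order is decidable for finite-state implementations of memory, and of many other objects, including sets, maps and snapshots. The undecidability in [6] is attributed to two features: preservation of program order, and unbounded reordering of unrelated operations. Our criterion keeps both, so reading from the future is a necessary third ingredient. For causal convergence, where a total arbitration order resolves conflicts, we obtain more. If arbitration follows real time, verification is decidable for every regular specification.

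The same analysis applies to clients, and there the timing restriction costs nothing, because a client's operations can be rescheduled along the arbitration order. Reachability under the original CCv of [6] is thus decidable for all finite-state data types. This was previously known for shared memory [14].

The proof cuts an execution into a past and a future. The future interacts with the past only through the downward-closed sets of the causal order. These form a lattice, labeled by the effect of each set on the object. Labeled posets in general contain infinite antichains under homomorphisms [15]. We show, however, that any labeling computed by a finite automaton can be refined into a bounded number of *sublattices*, and that lattices labeled in this way are well-quasi-ordered. A past that is larger in this order allows every continuation of a smaller one, which bounds the search for a counterexample.

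In summary, we establish the following (see also Table 1):

- A computable well-quasi-order on executions for every *regular criterion*, a class defined in Section 4 (Section 5).
- Decidability of verifying implementations against any regular criterion, with extensions to overlapping operations and to unbounded data (Section 6.1).
- Decidability of client reachability under CCv for every regular specification (Section 6.2).
- A hyper-Ackermannian lower bound, and two undecidability results that delimit these theorems (Section 7).

| Criterion | Orders that follow real time | Read/write memory | Regular specifications |
|---|---|---|---|
| CC, CCv | none | undecidable [6] | undecidable [6] |
| CC | causal | **decidable** | undecidable (Remark 1) |
| CCv | causal | **undecidable** | undecidable |
| CCv | causal and arbitration | **decidable** | **decidable** |

*Table 1. Verification of finite-state implementations. Bold entries are proved here.*

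## 2. Notations

### 2.1 Words and Lattices

We write $[n]=\{1,\dots,n\}$, and $u(i)$ for the $i$-th letter of a word $u$. Given a function $\pi$ on the positions of $u$, the word $u\otimes\pi$ has letters $(u(i),\pi(i))$. A language is *commutative* if it is closed under permuting letters.

A *sublattice* is a subset of a lattice that is closed under meet and join. Products of lattices, such as $\mathbb N^d$, are ordered componentwise. A distributive lattice generated by $n$ elements has at most $2^{2^n}$ elements.

### 2.2 Well-Quasi-Orders

A quasi-order is a *well-quasi-order* (wqo) if every infinite sequence $x_1,x_2,\dots$ has indices $i<j$ with $x_i\le x_j$. We use three standard facts [13].

- The product of a wqo with a finite set, ordered by equality, is a wqo.
- Words over a finite alphabet form a wqo under the (scattered) subword order.
- Finite subsets of a wqo form a wqo under *domination*, where $A$ is dominated by $B$ if each element of $A$ is below some element of $B$.

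## 3. Replicated Objects

We use the model of [6].

### 3.1 Executions and Implementations

There are $k$ sites, where $k$ is part of the input. A *label* $(p,m,\mathit{arg},\mathit{rv})$ records a site, a method, an argument and a return value. The set $\Sigma$ of labels is finite, except in Corollary 3.

An *execution* is a word $e\in\Sigma^*$, and its *operations* are its positions. The *program order* relates $i$ to $j$ when $i<j$ and both are on the same site. An *implementation* is a prefix-closed set of executions. It is *finite-state* if it is a regular language.

### 3.2 Specifications

A *specification* $S$ is a set of sequences of triples $(m,\mathit{arg},\mathit{rv})$. A word $u\in\Sigma^*$ *explains* a label $a$ if, ignoring sites, the return values in $u$ can be changed so that $ua$ belongs to $S$. We write $S_a$ for the set of words that explain $a$. If $S$ is regular, then so is every $S_a$.

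For *read/write memory*, every word explains a write $\mathtt{wr}(x,v)$. A word explains a read $\mathtt{rd}(x)\triangleright v$ if its last write on $x$ has value $v$, or if it has no write on $x$ and $v=0$.

## 4. Real-Time Causal Consistency

### 4.1 Definitions

A *causal order* on an execution is a strict partial order $\mathit{co}$ that contains the program order. We write $\mathrm{past}(o)$ for the set of strict $\mathit{co}$-predecessors of an operation $o$.

**Definition 1** ([6]). An execution $e$ is CC if it has a causal order such that, for each operation $o$, some listing of $\mathrm{past}(o)$ compatible with $\mathit{co}$ explains $e(o)$. It is CCv if all these listings can be taken from one total order $\mathit{arb}\supseteq\mathit{co}$, called the *arbitration order*.

**Definition 2.** A causal order is *real-time* if $i<_{\mathit{co}}j$ implies $i<j$. An execution is RT-CC if it is CC with a real-time causal order. It is RT-CCv if it is CCv with $\mathit{arb}$ equal to the order of positions.

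**Example 1.** Consider the execution
$$p_1{:}\,\mathtt{wr}(y,1)\quad p_1{:}\,\mathtt{wr}(x,1)\quad p_2{:}\,\mathtt{rd}(x)\triangleright1\quad p_3{:}\,\mathtt{wr}(x,1)\quad p_2{:}\,\mathtt{rd}(y)\triangleright0 .$$
When $p_2$ reads $x$, the value can only come from $p_1$. Its next read should therefore return 1, and the execution is not RT-CC. Yet all its prefixes are CC, because once the write of $p_3$ appears, it can be declared the cause of the earlier read.

### 4.2 Regular Criteria

We treat both criteria as instances of one notion. Each operation sorts its causal past into a bounded number of layers, and a finite automaton checks the result.

**Definition 3.** A *regular criterion* $K$ consists of an integer $b\ge1$ and, for each $a\in\Sigma$, a regular language $K_a$ over $\Sigma\times[b+1]$. Let $\mathit{co}$ be a real-time causal order on $e$.

- A *ranking* of a prefix of $e$ is a map $\pi$ from its positions to $[b+1]$ such that $i<_{\mathit{co}}j$ implies $\pi(i)\le\pi(j)$. We put $X_j(\pi)=\{i\mid\pi(i)\le j\}$.
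- A ranking *for* an operation $o$ is a ranking $\pi$ of the prefix $u$ of length $o-1$ with $X_b(\pi)=\mathrm{past}(o)$. It is *valid* if $u\otimes\pi\in K_{e(o)}$.
- The order $\mathit{co}$ is a *witness* for $e$ if every operation has a valid ranking.

The set of executions that have a witness is denoted $L_K$.

**Definition 4.** A specification is *piecewise commutative* if each $S_a$ is given as a finite union of concatenations of commutative regular languages.

**Example 2.** Read/write memory is piecewise commutative. Let $W_x$ be the set of labels that write to $x$, and $W_{x,v}$ those that write $v$. The words explaining $\mathtt{rd}(x)\triangleright v$ are $\Sigma^*\,W_{x,v}\,(\Sigma\setminus W_x)^*$, together with $(\Sigma\setminus W_x)^*$ if $v=0$.

More generally, the words whose letters have their last occurrences in the order $a_1,\dots,a_m$ form the language $\{a_1,\dots,a_m\}^*a_1\{a_2,\dots,a_m\}^*a_2\cdots\{a_m\}^*a_m$. Hence every object whose state is determined by this order is piecewise commutative. This covers memory with atomic multi-variable reads and writes, and finite sets and maps with insertion, deletion and size queries.

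**Lemma 1.** *RT-CCv for a regular specification, and RT-CC for a piecewise commutative specification, are regular criteria that can be constructed effectively.*

*Proof.* For a word over $\Sigma\times[b+1]$, let $u_j$ be its subword of labels of rank $j$. Put the word in $K_a$ if $u_1\cdots u_b\in S_a$. This language is regular, since an automaton can store the transformation that each $u_j$ induces on the states of a deterministic automaton for $S_a$. For $b=1$ we obtain exactly RT-CCv.

For RT-CC, let $b$ bound the number of factors in the given concatenations. Given a valid ranking for $o$, list $\mathrm{past}(o)$ by rank, and by position within each rank. This listing explains $e(o)$, and it respects $\mathit{co}$ because $\mathit{co}$ is real-time.

Conversely, suppose that a listing of $\mathrm{past}(o)$ respects $\mathit{co}$ and belongs to one of the concatenations $C_1\cdots C_m$ for $S_{e(o)}$. Give rank $j$ to the operations of the $j$-th factor, and rank $b+1$ to the operations outside $\mathrm{past}(o)$. This is a ranking, as $\mathrm{past}(o)$ is downward closed. It is valid, because sorting the $j$-th factor by position keeps it in $C_j$. ∎

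Other guarantees are obtained by intersecting $K_a$ with a regular language. For instance, one can require that certain strong operations see all earlier conflicting operations, or that staleness is bounded.

## 5. Well-Quasi-Ordering Executions

### 5.1 Regular Queries and Sublattices

We first show that the result of an automaton, as a function of finitely many marked positions in a word, is constant on each of a bounded number of sublattices. We start with two positions. The numbering of states below follows the tape construction of Bojańczyk and Parys [5].

**Lemma 2.** *Let $Q$ be a finite set, let $q\in Q$, and let $f_1,\dots,f_n:Q\to Q$. The pairs $(i,j)$ with $0\le i\le j\le n$ can be effectively colored by elements of $Q\times2^{[|Q|]}$ so that each color class is a sublattice of $\mathbb N^2$, and the first component of the color of $(i,j)$ is $f_j\circ\dots\circ f_{i+1}(q)$.*

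*Proof.* We define bijections $t_0,\dots,t_n:Q\to[|Q|]$, and call $t_x(s)$ the *track* of $s$ at time $x$. Choose $t_0$ arbitrarily. If $s$ is in the image of $f_x$, let $t_x(s)$ be the least value of $t_{x-1}$ on $f_x^{-1}(s)$. These values are distinct, and the remaining tracks are assigned arbitrarily.

For $x\ge i$, let $\rho_i(x)=f_x\circ\dots\circ f_{i+1}(q)$. The track of $\rho_i(x)$ never increases with $x$. Color $(i,j)$ with the state $\rho_i(j)$ and the set of tracks visited by $\rho_i$ during $[i,j]$.

Let $(i,j)$ and $(i',j')$ have the same color, with tracks $\kappa_1>\dots>\kappa_m$. If the two pairs are comparable, there is nothing to prove. Otherwise we may assume $i<i'\le j'<j$.

Write $\kappa_{\alpha(x)}$ for the track of $\rho_i(x)$ on $[i,j]$, and $\kappa_{\alpha'(x)}$ for the track of $\rho_{i'}(x)$ on $[i',j']$. Both $\alpha$ and $\alpha'$ go from $1$ to $m$ by steps of $0$ or $1$. The difference $\alpha-\alpha'$ is therefore nonnegative at $i'$, nonpositive at $j'$, and changes by at most one at each step. So it vanishes at some $x\in[i',j']$.

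At time $x$ the two runs are on the same track, hence in the same state, and they coincide from then on. Both have visited exactly $\kappa_1,\dots,\kappa_{\alpha(x)}$ by that time. Thus the meet $(i,j')$ has the color of $(i',j')$, and the join $(i',j)$ has the color of $(i,j)$. ∎

For $u\in\Sigma^n$ and $c\in\{0,\dots,n\}^d$, let $u[c]$ be the word whose $i$-th letter is $(u(i),\{l\mid i\le c_l\})$.

**Lemma 3.** *For each complete deterministic automaton over $\Sigma\times2^{[d]}$, one can compute a finite set $\Theta$ and a map $\mathrm{out}$ from $\Theta$ to its states with the following property. For every $n$ and $u\in\Sigma^n$, there is a computable coloring $\chi:\{0,\dots,n\}^d\to\Theta$ whose classes are sublattices, such that $u[c]$ leads to the state $\mathrm{out}(\chi(c))$.*

*Proof.* Given $c$, let $\sigma$ be the permutation that sorts its coordinates, with ties broken by index. Put $c_{\sigma(0)}=0$ and $c_{\sigma(d+1)}=n$. For $0\le r\le d$, all positions in the interval $(c_{\sigma(r)},c_{\sigma(r+1)}]$ carry the same set $A_r=\{\sigma(r+1),\dots,\sigma(d)\}$.

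Let $q_r$ be the state reached after $c_{\sigma(r)}$ letters of $u[c]$. Apply Lemma 2 to $q_r$ and to the transition maps of the letters $(u(i),A_r)$ for $i\in[n]$. Let $\theta_r$ be the resulting color of $(c_{\sigma(r)},c_{\sigma(r+1)})$. Its first component is $q_{r+1}$. We set $\chi(c)=(\sigma,\theta_0,\dots,\theta_d)$, and let $\mathrm{out}$ return the first component of $\theta_d$.

Suppose that $\chi(c)=\chi(c')$, and let $c''$ be the meet or the join of $c$ and $c'$. Componentwise minimum and maximum preserve both strict and weak inequalities between coordinates, so $c''$ is also sorted by $\sigma$. By induction on $r$, the vector $c''$ has the same state $q_r$, hence the same color $\theta_r$ by Lemma 2, and hence the same state $q_{r+1}$. ∎

### 5.2 Lattices with Relations

**Definition 5.** Let $\Lambda$ be a finite set. A *$\Lambda$-lattice* is a finite distributive lattice $J$ with a binary relation $R_\lambda$ for each $\lambda\in\Lambda$, such that:

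- (V1) $x\,R_\lambda\,y$ implies $x\le y$;
- (V2) $x'\le x$ and $x\,R_\lambda\,y$ imply $x'\,R_\lambda\,y$;
- (V3) $R_\lambda$ is a sublattice of $J\times J$.

We write $J\to J'$ if there is a map $h$ from $J$ to $J'$ such that $x\,R_\lambda\,y$ implies $h(x)\,R_\lambda\,h(y)$ for all $\lambda$.

**Lemma 4.** *For each finite $\Lambda$, the relation $\to$ is a wqo on $\Lambda$-lattices.*

*Proof.* The *type* of an element $x$ is the pair formed by the sets $\{\lambda\mid x\,R_\lambda\,x\}$ and $\{\lambda\mid\exists y.\ y\,R_\lambda\,x\}$. To a nonempty chain $\gamma=(x_1<\dots<x_n)$ we associate a word. Its $l$-th letter consists of the type of $x_l$ and the set $E_l=\{\lambda\mid x_{l-1}\,R_\lambda\,x_l\}$, with $E_1=\emptyset$.

Each $\Lambda$-lattice yields a finite set of words over a fixed finite alphabet. By Section 2.2, it suffices to prove that $J\to J'$ whenever each word of $J$ is a subword of a word of $J'$.

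A *realization* of a chain $\gamma$ of $J$ is a sequence $y_1,\dots,y_n$ in $J'$ such that the type of $y_l$ contains that of $x_l$ componentwise, and $y_{l-1}\,R_\lambda\,y_l$ for all $\lambda\in E_l$. Every chain has a realization: take the elements selected by a subword embedding, and use (V2) to bridge the skipped elements. By (V3), realizations are closed under componentwise meet. So $\gamma$ has a least realization, whose last element we denote by $\mathrm{end}(\gamma)$.

Suppose that $\gamma$ ends in $x$, with $x<x'$ and $x\,R_\lambda\,x'$. The least realization of $\gamma x'$ restricts to a realization of $\gamma$, so its penultimate element is at least $\mathrm{end}(\gamma)$. By (V2),
$$\mathrm{end}(\gamma)\;R_\lambda\;\mathrm{end}(\gamma x').\tag{1}$$

Define $h(x)$ as the join of $\mathrm{end}(\gamma)$ over all chains $\gamma$ that end in $x$. Let $x\,R_\lambda\,x'$. By (V1) there are two cases.

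If $x=x'$, then $\mathrm{end}(\gamma)\,R_\lambda\,\mathrm{end}(\gamma)$ for each chain $\gamma$ ending in $x$, by the condition on types. Taking joins gives $h(x)\,R_\lambda\,h(x)$.

If $x<x'$, collect the pairs (1) for all chains $\gamma$ ending in $x$. For each chain $\gamma'$ ending in $x'$, add some pair $(y,\mathrm{end}(\gamma'))\in R_\lambda$, which exists by the condition on types. The join of all these pairs lies in $R_\lambda$ by (V3), and has the form $(z,h(x'))$ with $z\ge h(x)$. By (V2), $h(x)\,R_\lambda\,h(x')$. ∎

### 5.3 Cutting an Execution

Fix a regular criterion $K$. Since causal orders contain the program order, we may assume without changing $L_K$ that:

(∗) in every word of $K_a$, all letters on the site of $a$ have rank at most $b$.

Let $\mathcal A$ be a complete deterministic automaton that recognizes each $K_a$ with a set $F_a$ of accepting states.

Let $u\in\Sigma^n$ have a real-time causal order $\mathit{co}$. Its rankings are closed under pointwise minimum and maximum, which act on each $X_j$ as union and intersection, respectively. For a ranking $\pi$, an index $j\in[b]$ and a site $p$, let $c_{j,p}(\pi)$ be the last operation of $p$ in $X_j(\pi)$, or $0$ if there is none.

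An operation $i$ of site $p$ satisfies $\pi(i)\le j$ if and only if $i\le c_{j,p}(\pi)$. Hence an automaton reading $u[c(\pi)]$ can simulate $\mathcal A$ on $u\otimes\pi$. Moreover, $c$ turns minima into joins and maxima into meets. Lemma 3, with $d=bk$, thus colors the rankings by a finite set $\Theta$, independent of $u$ and $\mathit{co}$, so that:

- each color class is closed under pointwise minimum and maximum;
- if $\pi$ has color $\theta$, then $\mathcal A$ reaches the state $\mathrm{out}(\theta)$ on $u\otimes\pi$.

**Definition 6.** The *view lattice* $J(u,\mathit{co})$ consists of the $\mathit{co}$-downward-closed sets of operations of $u$, ordered by inclusion. For $(\theta,j)\in\Lambda=\Theta\times[b]$, we put $V'\,R_{\theta,j}\,V$ if some ranking $\pi$ of color $\theta$ has $V'\subseteq X_j(\pi)$ and $X_b(\pi)=V$.

This is a $\Lambda$-lattice. Conditions (V1) and (V2) are immediate, and (V3) follows from the closure of the color classes.

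The next definition expresses that a word can follow a given past, in terms of the relations alone.

**Definition 7.** A $\Lambda$-lattice $J$ *admits* a word $w\in\Sigma^*$ if $w$ has a real-time causal order and, for each of its operations $o$, there are an element $V_o\in J$, a color $\theta_o$, and a ranking $\pi_o$ for $o$ in $w$, such that:

- (A1) $V_o\,R_{\theta_o,b}\,V_o$, and $V_{o'}\,R_{\theta_o,\pi_o(o')}\,V_o$ for all $o'\in\mathrm{past}(o)$;
- (A2) the word $w(1)\cdots w(o-1)\otimes\pi_o$ leads $\mathcal A$ from $\mathrm{out}(\theta_o)$ into $F_{w(o)}$.

Admission is decidable. Moreover, if $J$ admits $w$ and $J\to J'$ by a map $h$, then $J'$ admits $w$, using the elements $h(V_o)$.

**Lemma 5.** *An execution $uw$ belongs to $L_K$ if and only if $u$ has a witness $\mathit{co}$ such that $J(u,\mathit{co})$ admits $w$.*

*Proof.* ($\Rightarrow$) Take a witness for $uw$. It is real-time, so the causal past of each operation of $u$ lies within $u$. Its restriction $\mathit{co}$ to $u$ is therefore a witness for $u$. On $w$ we use its restriction to $w$.

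For an operation $o$ of $w$, split a valid ranking for $o$ into its part $\tau_o$ on $u$ and its part $\pi_o$ on $w$. Let $\theta_o$ be the color of $\tau_o$, and let $V_o=X_b(\tau_o)$. Then (A2) holds, and so does $V_o\,R_{\theta_o,b}\,V_o$. If an operation $o'$ of $w$ is in $\mathrm{past}(o)$, every element of $V_{o'}$ causally precedes $o'$ and so has rank at most $\pi_o(o')$. This gives the rest of (A1).

($\Leftarrow$) Let $\mathit{co}^*$ be the union of $\mathit{co}$, the causal order on $w$, and all pairs $(i,o)$ with $i\in V_o$. Each $V_o$ is downward closed, and $V_{o'}\subseteq V_o$ for $o'\in\mathrm{past}(o)$ by (A1) and (V1). Hence $\mathit{co}^*$ is transitive. It also points forward in $uw$.

Fix an operation $o$ of $w$. Each of the conditions in (A1) is satisfied by some ranking of $u$ with color $\theta_o$ and with $X_b=V_o$. Let $\tau_o$ be the pointwise minimum of these rankings. It has color $\theta_o$, it has $X_b(\tau_o)=V_o$, and it satisfies $V_{o'}\subseteq X_{\pi_o(o')}(\tau_o)$ for all $o'\in\mathrm{past}(o)$ simultaneously.

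The remaining operations of $w$ before $o$ have rank $b+1$. So $\tau_o\cup\pi_o$ is nondecreasing along $\mathit{co}^*$, and it is at most $b$ exactly on the $\mathit{co}^*$-predecessors of $o$. By (A2), the ranked word belongs to $K_{w(o)}$.

By (∗), $V_o$ then contains all operations of $u$ on the site of $o$. So $\mathit{co}^*$ contains the program order, and $o$ has a valid ranking. The operations of $u$ keep their causal pasts, and thus their valid rankings. ∎

Write $u\preceq v$ if, for every witness $\mathit{co}$ for $u$, there is a witness $\mathit{co}'$ for $v$ with $J(u,\mathit{co})\to J(v,\mathit{co}')$.

**Lemma 6.** *The relation $\preceq$ is a decidable wqo on $\Sigma^*$. If $u\preceq v$ and $uw\in L_K$, then $vw\in L_K$.*

*Proof.* Each execution has a finite, computable set of view lattices, one for each witness, and $\preceq$ is domination between these sets. It is thus decidable, and it is a wqo by Lemma 4. The second claim follows from Lemma 5, since $\to$ preserves admission. ∎

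## 6. Decidability of Verification

### 6.1 Implementations

**Theorem 1.** *Given a regular criterion $K$ and a regular language $\mathcal I$, it is decidable whether $\mathcal I\subseteq L_K$.*

*Proof.* Fix a complete deterministic automaton for $\mathcal I$. Call a word *reduced* if it has no two prefixes $u$ and $v$, with $|u|<|v|$, that lead to the same state and satisfy $u\preceq v$.

Reduced words form a finitely branching tree. By Lemma 6 this tree has no infinite branch. By König's lemma it is finite, and it can be computed level by level.

Suppose that a shortest word of $\mathcal I\setminus L_K$ is not reduced. Write it as $vw$, with $u$ and $v$ as above. Then $uw\in\mathcal I$, and $uw\notin L_K$ by Lemma 6, which contradicts minimality. So it suffices to test each reduced word of $\mathcal I$ for membership in $L_K$, which is done by enumerating causal orders and rankings. ∎

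Together with Lemma 1, this gives the decidable entries of Table 1.

**Corollary 1.** *For finite-state implementations, verifying RT-CCv is decidable for all regular specifications. Verifying RT-CC is decidable for all piecewise commutative specifications, and in particular for read/write memory.*

The theorem does not depend on operations being instantaneous. Let $\mathcal T$ be a nondeterministic finite transducer from an alphabet $\Delta$ to $\Sigma$. Each transition reads one letter and outputs a word, and each accepting state carries a finite set of final outputs.

**Corollary 2.** *Given $K$, $\mathcal T$ and a regular language $\mathcal I\subseteq\Delta^*$, it is decidable whether every word of $\mathcal I$ has an output in $L_K$.*

*Proof.* Associate with each input word the finite set of pairs (state, output so far) that $\mathcal T$ can reach on it. Order such pairs by equality of states and by $\preceq$, and order input words by domination. This is a decidable wqo, and it has the property of Lemma 6 for the language of inputs that have an output in $L_K$. The proof of Theorem 1 applies. ∎

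For example, $\Delta$ may consist of call and return events, with at most one pending call per site, and $\mathcal T$ may place each operation at some point between its call and its return. This is the notion of real time used in linearizability. Alternatively, $\mathcal T$ may hold back a bounded number of operations while keeping the program order. This allows arbitration to deviate from real time by a bounded amount.

We can also handle unbounded data for general specifications. A *register machine* has finite control and finitely many registers over $\mathbb N$, initially $0$. Each transition carries a label from a finite alphabet. It receives one number as an additional argument, and outputs this number or the content of a register as an additional return value. It then overwrites registers with copies of registers or of the argument. Such machines describe, for instance, bounded queues and stacks, and key-value stores over finitely many keys with deletion, copy and swap.

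**Corollary 3.** *Verifying RT-CCv is decidable when both the implementation and the specification are register machines.*

*Proof.* Take the transitions of the implementation as the alphabet, so that its runs form a regular language. The *generic* execution of a run gives the argument $i$ to the $i$-th operation. Any other execution of that run is the image of the generic one under a map $\mathbb N\to\mathbb N$ that fixes $0$. The specification is closed under such maps, so it suffices to check generic executions.

Let $b=1$. Let $K_a$ contain the ranked runs whose operations of rank 1 explain a following transition $a$ in the generic execution. This language is regular. An automaton guesses one operation, possibly the final one, gives it the argument $1$, and gives all others the argument $2$. It simulates the implementation on all operations, and the specification on those of rank 1, each followed by $a$. It accepts if the two final outputs are both $0$ or both $1$. Some guess succeeds exactly when the generic outputs can agree. Theorem 1 now applies. ∎

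### 6.2 Clients

**Theorem 2.** *Given a regular criterion $K$ and a regular language $\mathcal P$, it is decidable whether $\mathcal P\cap L_K$ is empty.*

*Proof.* Fix an automaton for $\mathcal P$. Let $U_n$ be the class of pairs $(s,J)$, where $s$ is a state and $J$ is any $\Lambda$-lattice, such that $J$ admits some word of length at most $n$ accepted from $s$. These classes increase with $n$ and are upward closed under $\to$.

There is an $n$ with $U_{n+1}=U_n$. Otherwise, choose $(s_n,J_n)\in U_{n+1}\setminus U_n$ for every $n$. Lemma 4 gives $m<n$ with $s_m=s_n$ and $J_m\to J_n$. Then $(s_n,J_n)\in U_{m+1}\subseteq U_n$, a contradiction.

The equality $U_{n+1}=U_n$ is decidable. Indeed, let $(s,J)\in U_{n+1}\setminus U_n$, and let $w$ be a word of length $n+1$ that is accepted from $s$ and admitted by $J$. The elements $V_o$ used to admit $w$ generate a sublattice $J_0$, which is a $\Lambda$-lattice under the restricted relations. It admits $w$, and $J_0\to J$. Hence $(s,J_0)\in U_{n+1}\setminus U_n$. It is therefore enough to examine $\Lambda$-lattices with at most $2^{2^{n+1}}$ elements.

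Compute an $n$ with $U_{n+1}=U_n$. Suppose that a shortest word of $\mathcal P\cap L_K$ has length greater than $n$. Write it as $uw$ with $|w|=n+1$, and let $s$ be the state after $u$ in an accepting run. By Lemma 5, $(s,J(u,\mathit{co}))\in U_{n+1}=U_n$ for some witness $\mathit{co}$. By Lemma 5 again, $uw'\in\mathcal P\cap L_K$ for some $w'$ of length at most $n$, a contradiction. So it suffices to test the words of length at most $n$. ∎

A *client* consists of one finite automaton per site, over the labels of that site. Its *reachability problem* under a criterion asks whether some execution satisfying the criterion takes all these automata to accepting states. The next result concerns the original criteria of Definition 1.

**Corollary 4.** *Client reachability is decidable under CCv for all regular specifications, and under CC for all piecewise commutative specifications.*

*Proof.* Let $\mathcal P$ be the regular set of all interleavings of accepted words. If an execution in $\mathcal P$ is CCv, sorting it by its arbitration order gives an RT-CCv execution in $\mathcal P$. If it is CC, sorting it by a linear extension of its causal order gives an RT-CC execution in $\mathcal P$. Conversely, each real-time criterion implies the original one. We conclude by Lemma 1 and Theorem 2. ∎

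## 7. Lower Bound and Undecidability

### 7.1 Channel Machines

A *channel machine* is a finite automaton whose transitions are sends $!\mu$ and receives $?\mu$ of messages $\mu$. Along a path from the initial state we maintain a queue, initially empty. A send appends its message. A receive $?\mu$ is a *hit* if the queue starts with $\mu$, and then removes that message. Otherwise it is a *miss* and does nothing. A path to the final state is *draining* if it leaves the queue empty, and *perfect* if in addition it has no miss.

The existence of a perfect path is reachability for a reliable FIFO channel, which is undecidable [7].

The queue matches each send with the earliest available receive. So a path to the final state is draining exactly when its sends can be matched, injectively and in order, with later receives of the same messages. If we reverse the path and exchange sends with receives, this describes a run of a lossy channel from empty contents to empty contents. Reachability for one lossy channel is hard for the hyper-Ackermannian class $\mathbf F_{\omega^\omega}$ [9, 17]. The same therefore holds for the existence of a draining path.

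**Lemma 7.** *Both hardness results hold for machines whose queue is nonempty at every receive, on every path.*

*Proof.* Take a new message $\#$. Add an initial transition $!\#$, a loop $!\#\,?\#$ at every original state, and a last transition $?\#$ into a new final state. Before any receive, $\#$ has been sent more often than received, so the queue is nonempty.

Erasing $\#$ from a draining path restricts its matching, and gives a draining path of the original machine. If the matching was a bijection, it remains one, so perfection is preserved as well.

Conversely, take a draining path of the original machine, and perform the loop before each receive that finds $\#$ at the head of the queue. The original receives keep their hits and misses, the new receives are hits, and the queue ends empty. ∎

We assume this normal form from now on.

### 7.2 Encoding in Read/Write Memory

We use a writing site $p_w$, a reading site $p_r$, a Boolean variable $g$, and a Boolean variable $x_\mu$ for each message. A path is encoded as follows.

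- *Prologue:* $p_w$ does $\mathtt{wr}(g,1)$, and then $p_r$ does $\mathtt{rd}(g)\triangleright1$.
- *Send $!\mu$:* $p_w$ does the *block* $\mathtt{wr}(x_\mu,1)\;\mathtt{wr}(g,0)\;\mathtt{wr}(g,1)\;\mathtt{wr}(x_\mu,0)$.
- *Receive $?\mu$:* $p_r$ does $\mathtt{rd}(g)\triangleright0$ and then $\mathtt{rd}(x_\mu)\triangleright0$.
- *On reaching the final state:* $p_r$ does the *last read* $\mathtt{rd}(g)\triangleright0$.

An *assignment* gives each read a prefix of the writes of $p_w$ that explains it, in such a way that the prefixes never get shorter along $p_r$. Every CC encoding has an assignment, given by the causal pasts. Conversely, if an assignment gives each read only earlier writes, then the encoding is RT-CCv.

**Lemma 8.** *The reads other than the last read have an assignment that uses only earlier writes. If the path reaches the final state and is not draining, this assignment extends to the last read. If the path is draining, no assignment covers all reads.*

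*Proof.* Give each read the shortest prefix that explains it and contains the previous prefix. By induction, every assignment is pointwise at least as long as this one.

The prologue excludes the empty prefix. After that, $g$ is $0$ only at the *middle* of a block, that is, after its second write. At the middle of a block for $\mu$, the variable $x_\mu$ is $1$ and all other message variables are $0$.

We claim that after $h$ hits, the current prefix stops either at the end of block $h$ (the prologue, if $h=0$) or at the middle of block $h+1$. At the next receive the queue is nonempty, so block $h+1$ has already been written. The read of $g$ takes the prefix to the middle of this block. The second read leaves it there on a miss, and takes it to the end of the block on a hit. This proves the claim.

Finally, the last read can be assigned a prefix exactly when block $h+1$ exists, that is, when the path is not draining. ∎

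**Theorem 3.** *Consider read/write memory with two sites and Boolean variables, and any criterion that is implied by RT-CCv and implies CC. Verifying finite-state implementations is $\mathbf F_{\omega^\omega}$-hard, and hence not primitive recursive. It is undecidable for implementations that also have one counter without zero tests.*

*Proof.* The prefixes of the encodings of all paths form a finite-state implementation. By Lemma 8, it violates the criterion exactly when there is a draining path.

Now add a counter that is incremented at each send, is decremented at each receive, and cannot become negative. Perfect paths remain possible. A draining path has as many hits as sends, so the counter leaves no room for a miss. The implementation thus violates the criterion exactly when there is a perfect path. ∎

An unbounded unordered channel provides such a counter. So Theorem 1 cannot be extended to the unbounded networks that [6] handles under data independence.

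The real-time condition on arbitration cannot be dropped either.

**Theorem 4.** *It is undecidable whether all executions of a finite-state implementation of read/write memory are CCv with a real-time causal order and an unrestricted arbitration order. This holds with five sites and three values.*

The proof is in Appendix A. It uses the arbitration order to compare the number of sends with the number of receives, which is the job of the counter in Theorem 3.

**Remark 1.** For RT-CC, some restriction on the specification is needed. The reduction of [6, Theorem 1] uses a single causal edge between its two sites, and this edge points forward in time. It therefore also shows that RT-CC is undecidable for arbitrary regular specifications.

## 8. Related Work

Alur, McMillan and Peled [3] proved that linearizability is decidable for finite-state implementations and that sequential consistency is not. Table 1 shows a similar role for real time in causal consistency, although here staleness remains unbounded and the consistent executions do not form a regular language. Excluding reads from the future was proposed for sequential consistency by Bingham, Condon and Hu [4]. Real-time constraints on causality appear in Mahajan, Alvisi and Dahlin [16], and on arbitration in Viotti and Vukolić [18].

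The decision procedures of Bouajjani et al. [6] and of Abdulla et al. [1] concern data independent memories, for which they give elementary complexity bounds. They rely on each read having a unique source. Our results apply when the source is ambiguous, and when a return value depends on an unbounded number of operations.

The closest work is that of Lahav and Boker [14], who decide client reachability for two variants of causally consistent shared memory. Their semantics records lists of possible future reads, ordered by the subword relation, and the chains in Lemma 4 play a similar role. Their construction is specific to memory and addresses clients. The decomposition into sublattices is what allows us to treat arbitrary automata, and the order on pasts is what allows us to treat implementations. Recent results based on monadic second-order logic [10, 11] obtain decidability by bounding the treewidth of executions or by restricting the visibility relation. We place no such bound on the causal order.

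The final steps of Theorems 1 and 2 follow standard arguments for well-structured systems [2, 12]. Lemma 4 is related to a result of Carvalho, Dalmau and Krokhin [8], who connect lattice polymorphisms with path-like obstructions to homomorphisms.

## 9. Conclusion

Causal consistency of a finite-state memory can be verified without data independence, provided that no operation depends on a later one. With real-time arbitration, the same holds for every finite-state data type. Clients of causally convergent objects can be verified for every such type under the original definition. The common reason is that a finite automaton labels the views of an execution by a bounded number of sublattices.

Our algorithms are not practical, and Theorem 3 shows that no complete algorithm is efficient in the worst case. We have not proved an upper bound matching that theorem. The results also leave aside causal memory, systems with an unbounded number of sites, and data types such as multi-value registers, whose return values reveal that two operations are concurrent.

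## A. Undecidability for Unrestricted Arbitration

*Proof of Theorem 4.* In this proof, an execution is *consistent* if it is CCv with a real-time causal order. Prefixes of consistent executions are consistent. We extend the encoding of Section 7.2 so that it is inconsistent exactly for perfect paths.

**Construction.** Add sites $p_a,p_0,p_1$ and variables $y_0,y_1,z_0,z_1,f_0,f_1$. Numerical subscripts of sites and variables are read modulo 2. For $m\ge0$, define the following operations, on $p_a$ in the first row and on $p_r$ in the second:
$$\mathit{open}_a(m)=\mathtt{wr}(y_m,1),\qquad \mathit{close}_a(m)=\mathtt{wr}(z_m,1),$$
$$\mathit{open}_r(m)=\mathtt{wr}(y_m,2),\qquad \mathit{close}_r(m)=\mathtt{wr}(z_m,2).$$

*Tick $m$* of either site consists of $\mathit{open}(m+1)$ followed by $\mathit{close}(m)$. Tick $m$ of $p_r$ is always followed immediately by *check $m$*. With $t=(\lfloor m/2\rfloor+1)\bmod2$, this is the sequence
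$$p_r{:}\,\mathtt{wr}(f_m,t)\quad p_m{:}\,\mathtt{rd}(f_m)\triangleright t\quad p_m{:}\,\mathtt{rd}(z_m)\triangleright1\quad p_m{:}\,\mathtt{rd}(y_m)\triangleright2 .$$

The encoding changes as follows.

- The prologue continues with $\mathit{open}_a(0)$ and tick 0 of $p_a$, then $\mathit{open}_r(0)$ and tick 0 of $p_r$, and then ticks 1, 2 and 3 of $p_a$.
- Each send is followed by the next two ticks of $p_a$.
- Each receive is followed by the next two ticks of $p_r$.
- If the path reaches the final state after $s$ sends and $n$ receives, it ends with an *epilogue*. First, $p_a$ does a write $\omega=\mathtt{wr}(g,0)$ and tick $2s+4$. Then $p_r$ does tick $2n+1$, the last read, and tick $2n+2$.

Labels depend only on tick numbers modulo 4, so the prefixes of the encodings form a regular language.

Given an arbitration order, *window $m$* of a site is the interval from its $\mathit{open}(m)$ to its $\mathit{close}(m)$. By program order, two windows of one site intersect exactly when their indices differ by at most one.

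**Perfect paths are inconsistent.** Let the path be perfect, so that $n=s$, and suppose that its encoding is consistent.

The values written to $f_m$, and those read from it, alternate starting with 1. Each read of $f_m$ therefore sees more writes of $f_m$ than the previous one, and the first sees at least one. It follows that the reads of check $m$ see the write of check $m$, and hence see $\mathit{close}_r(m)$.

The read of $z_m$ returns 1. So it sees some $\mathit{close}_a(\varphi(m))$, with $\varphi(m)\equiv m\pmod 2$, that is arbitrated after $\mathit{close}_r(m)$. The read of $y_m$ then sees $\mathit{open}_a(\varphi(m))$ but returns 2. So it also sees some $\mathit{open}_r(m')$, with $m'\equiv m\pmod 2$, that is arbitrated later. Since the causal order is real-time, $m'\le m$. Hence window $m$ of $p_r$ lies inside window $\varphi(m)$ of $p_a$.

Real time also forces $\varphi(0)=0$. Consecutive windows of $p_r$ intersect, so $\varphi(m+1)\le\varphi(m)+1$, and thus $\varphi(2n+2)\le2s+2$. The last read lies in window $2n+2$ of $p_r$. It is therefore arbitrated before $\mathit{close}_a(2s+2)$, and so before $\omega$.

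Consequently no read of $p_r$ sees $\omega$, and all these reads are explained by prefixes of the writes of $p_w$. This contradicts Lemma 8.

**All other paths are consistent.** Let *zone $l$* be the gap between the two writes of tick $l$ of $p_a$. It lies in windows $l$ and $l+1$ of $p_a$.

We choose a zone $\psi(m)$ for each tick $m$ of $p_r$, starting with $\psi(0)=0$. The later ticks come in pairs. A pair either *stalls*, leaving $\psi$ unchanged, or *advances*, increasing $\psi$ by one at each of its two ticks.

- If the path is not draining, all pairs stall.
- If it is draining but not perfect, the pairs that advance are those of the $s$ hits, of the first miss, and of the epilogue. Then $\psi(2n+2)=2s+4$.

The arbitration order starts with the operations of $p_w$, and ends with those of $p_0$ and then those of $p_1$. In between, it merges $p_a$ and $p_r$, keeping their program orders. Tick $m$ of $p_r$ goes in zone $\psi(m)$, the write $\mathit{open}_r(0)$ goes in zone 0, and the last read goes directly before tick $2n+2$. In the draining case, the last read thus follows $\omega$.

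Let $\varphi(m)$ be the element of $\{\psi(m),\psi(m)+1\}$ that has the parity of $m$. Window $m$ of $p_r$ lies inside window $\varphi(m)$ of $p_a$. Indeed, if $m=0$ or tick $m$ stalls, the window lies within zone $\psi(m)$. If tick $m$ advances, then $\varphi(m)=\psi(m)$, and the window runs from zone $\psi(m)-1$ to zone $\psi(m)$.

The map $\varphi$ is nondecreasing on each parity class. Moreover, $\mathit{close}_a(\varphi(m))$ is executed before check $m$. This is clear for $m=0$ and in the epilogue. At a receive that follows $s'$ sends, at most $s'+1$ pairs have advanced, including the current one. So $\varphi(m)\le2s'+3$, and $p_a$ has already done that tick.

Let the causal order be generated by the program order and the following edges:

- from $p_w$ to the reads of $p_r$, as given by Lemma 8;
- from $\omega$ to the last read, if the path is draining;
- from the write of each check to the first read of that check;
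- from $\mathit{close}_a(\varphi(m))$ to the second read of check $m$.

All these edges point forward, both in the execution and in the arbitration order.

It remains to check the return values. The reads of $p_r$ are explained by Lemma 8, except for the last read of a draining path, which is explained by $\omega$. In check $m$, the operations of $p_r$ that are seen end with the write of that check, which explains the first read. For the other two reads, the operations of $p_a$ that are seen end with $\mathit{close}_a(\varphi(m))$. The latest writes of the two sites on $y_m$ and $z_m$ are thus the endpoints of window $m$ of $p_r$ and of window $\varphi(m)$ of $p_a$. Since the first window lies inside the second, the read of $z_m$ returns 1 and the read of $y_m$ returns 2.

The implementation is therefore consistent if and only if the machine has no perfect path. ∎
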